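\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=32mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\on}{\overline{\nabla}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
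\DeclareMathOperator{\dist}{dist}

\title{Mean curvature flow in maximally foliated spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a complete noncompact Riemannian manifold of any dimension. We show that every weakly spacelike graph in the Lorentzian product $M\times\R$ which is asymptotic to $M\times\{s\}$ is the initial value of a smooth spacelike mean curvature flow that exists for all times and converges to a slice. The limit is $M\times\{s\}$ if $M$ has infinite volume, and the convergence is uniform if $M$ is noncollapsed. Neither condition can be dropped. In particular, this proves the conjecture of Kr\"oncke et al.\ on asymptotically flat surfaces. The result extends to stationary and non-stationary spacetimes foliated by maximal hypersurfaces with controlled lapse and second fundamental form. The main tool is an interior gradient estimate which holds in every globally hyperbolic spacetime and involves neither the mean curvature nor the initial gradient.
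\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A family of spacelike hypersurfaces of a Lorentzian manifold moves by mean curvature flow if its normal velocity equals its mean curvature vector. For the graphs of functions $u(\cdot,t)$ in a product $(M\times\R,\sigma-\dd\tau^2)$, this means
\begin{equation}\label{eq:product}
\partial_t u=\frac1v\Div_\sigma\bigl(v\,\nabla^\sigma u\bigr),\qquad v=\bigl(1-|\dd u|_\sigma^2\bigr)^{-1/2}.
\end{equation}
The function $v$ is the tilt of the graph against the slices. It blows up where the graph becomes null.

For closed hypersurfaces, the theory is due to Ecker and Huisken \cite{EH} and to Gerhardt \cite{Ger}. Ecker treated noncompact hypersurfaces in asymptotically flat spacetimes under an energy condition \cite{E93}, entire graphs in Minkowski space \cite{E97}, and the smoothing of weakly spacelike initial data \cite{E03}. Lambert and Lotay \cite{LL} extended the flat theory to higher codimension. More general noncompact settings were studied by Gentile and Vertman \cite{GV} and by Tam \cite{Tam}. Their convergence theorems need uniform bounds on the geometry and a lower bound for the Ricci curvature on unit timelike vectors. In a product, the latter forces $\Ric_\sigma\ge0$.

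The closest earlier result is that of Kr\"oncke, Petersen, Lubbe, Marxen, Maurer, Meiser, Schn\"urer, Szab\'o and Vertman \cite[Theorem 1.1]{K}. They assume that $(M^n,\sigma)$ is asymptotically flat, that $n\ne2$, and that $u_0$ has Lipschitz constant less than $1$ and tends to $s\in\R$ at infinity. They prove that \eqref{eq:product} then has a global solution which converges uniformly to $s$. They conjecture that this remains true for $n=2$, and they ask whether the Lipschitz condition can be relaxed and whether stationary spacetimes can be allowed.

We address all three points, and we remove asymptotic flatness as well. By a \emph{solution with initial value $u_0$} we mean a function $u\in C^\infty(M\times(0,\infty))\cap C^0(M\times[0,\infty))$ with $u(\cdot,0)=u_0$ whose graphs are spacelike for $t>0$ and move by mean curvature flow. We call $M$ \emph{noncollapsed} if $\inf_{x\in M}\vol B_r(x)>0$ for every $r>0$. \emph{Bounded geometry} means that the injectivity radius is positive and that the curvature and each of its covariant derivatives are bounded.

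\begin{theorem}\label{thm:main}
Let $(M^n,\sigma)$, $n\ge1$, be a complete, connected, noncompact Riemannian manifold. Let $u_0\colon M\to\R$ have Lipschitz constant at most $1$, and suppose that $u_0(x)\to s\in\R$ as $x\to\infty$. Then there is a solution $u$ with initial value $u_0$ such that $\inf u_0\le u\le\sup u_0$ and such that $u(\cdot,t)$ converges in $C^\infty_{\mathrm{loc}}$ to a constant $c$ as $t\to\infty$. It has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item If $M$ has infinite volume, then $c=s$. If $M$ has finite volume, $u_0\ge s$ and $u_0\not\equiv s$, then $c>s$.
\item If $M$ is noncollapsed, then $u(x,t)\to s$ as $t\to\infty$ uniformly in $x$, and $u(x,t)\to s$ as $x\to\infty$ uniformly in $t$.
\item If the geometry is bounded, then $v\le C(1+t^{-1/2})$ on $M\times(0,\infty)$, and $u(\cdot,t)\to s$ in $C^l(M)$ for every $l$.
\end{enumerate}
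\end{theorem}

Asymptotically flat manifolds are noncollapsed, so the case $n=2$ proves the conjecture of \cite{K}. Bounded geometry enters only in the uniform control of derivatives, as it does in \cite[Section 7]{K}. The Lipschitz constant $1$ is the largest possible, and the initial graph may contain null segments. Example \ref{ex:cusp} shows that infinite volume alone does not give uniform convergence.

We do not claim uniqueness on an arbitrary complete manifold. The solution is, however, the only bounded one if $M$ is asymptotically flat, or hyperbolic of finite volume (Proposition \ref{prop:unique}). In the second case, (i) therefore provides initial values for which no bounded solution converges to $s$.

The proof uses the product structure only through the following properties.

\begin{definition}
A spacetime $(N,h)=(M\times\R,\ \sigma_\tau-\alpha^2\dd\tau^2)$, with $\alpha=\alpha(x,\tau)>0$, is \emph{maximally foliated} if $(M,\sigma_0)$ is complete and connected, every slice $M\times\{\tau\}$ has zero mean curvature, and for every $L>0$ there is $\Lambda\ge1$ such that
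\begin{equation}\label{eq:bounds}
|\log\alpha|\le\Lambda,\qquad|\partial_\tau\log\alpha|\le\Lambda,\qquad-\Lambda\sigma_\tau\le\partial_\tau\sigma_\tau\le\Lambda\sigma_\tau\qquad\text{for }|\tau|\le L.
\end{equation}
It has \emph{bounded geometry} if $(M,\sigma_0)$ does and if each derivative of $\alpha$ and $\sigma_\tau$, taken with $\partial_\tau$ and the connection of $\sigma_0$, is bounded on every slab $\{|\tau|\le L\}$. A locally Lipschitz function $u_0$ on $M$ is \emph{weakly spacelike} if $\alpha|\dd u_0|_{\sigma_\tau}\le1$ at $(x,u_0(x))$ for almost every $x$.
\end{definition}

\begin{theorem}\label{thm:foliated}
Theorem \ref{thm:main} holds for weakly spacelike $u_0$ in every maximally foliated spacetime with noncompact slices. Here $\sigma=\sigma_0$, and $v$ is the tilt against the slices.
\end{theorem}

\begin{remark}[Stationary spacetimes]
Consider a metric
\[
h=\sigma_{ij}(\dd x^i+\beta^i\dd\tau)(\dd x^j+\beta^j\dd\tau)-\alpha^2\dd\tau^2
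\]
on $M\times\R$ with $\sigma,\alpha,\beta$ independent of $\tau$. Suppose that the slices are complete, connected and maximal, and that $\log\alpha$, $\dd\alpha$, $\beta$ and $\nabla^\sigma\beta$ are bounded. Let $\psi_\tau$ be the flow of $-\beta$. The map $(x,\tau)\mapsto(\psi_\tau(x),\tau)$ pulls $h$ back to $\psi_\tau^*\sigma-(\alpha\circ\psi_\tau)^2\dd\tau^2$, which satisfies \eqref{eq:bounds}. Hence Theorem \ref{thm:foliated} applies. We do not need $|\beta|<\alpha$, so ergoregions are allowed. Maximality is necessary if the flow is to converge smoothly to a slice. For the existence of maximal slices in strictly stationary asymptotically flat spacetimes, see \cite{BCO}.
\end{remark}

We also obtain a stronger form of \cite[Corollary 1.2]{K}.

\begin{corollary}\label{cor:product}
Let $M$ and $Q$ be complete connected Riemannian manifolds, with $M$ noncompact and noncollapsed. Let $u_0\colon M\times Q\to\R$ be bounded with Lipschitz constant at most $1$, and suppose that $u_0(x,y)\to s$ as $x\to\infty$, uniformly in $y$. Then there is a solution with initial value $u_0$ which converges uniformly to $s$. If $M$ and $Q$ have bounded geometry, all derivatives converge uniformly too.
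\end{corollary}

With no control of the curvature at infinity, the gradient estimate has to be local. The following one holds in every globally hyperbolic spacetime.

\begin{theorem}\label{thm:gradient}
Let $(N,h)$ be a spacetime with a Cauchy temporal function $\tau$, let $L>0$, and let $K\subset\{|\tau|\le L\}$ be compact. Let $U\subset N$ be an open set which contains every causal geodesic segment in $\{|\tau|\le L\}$ that meets $K$. Then there is a constant $C$ such that every mean curvature flow $(\Sigma_t)_{0<t\le t^*}$ of spacelike hypersurfaces, properly embedded in $U$ and contained in $\{|\tau|\le L\}$, satisfies
\[
v\le C\bigl(1+t^{-1/2}\bigr)\qquad\text{on }\Sigma_t\cap K.
\]
The constant depends only on $h,\tau,L,K$ and $U$. The exponent $1/2$ is optimal.
\end{theorem}

The interior gradient estimates known to us, namely Bartnik's elliptic estimate \cite{B88} and its parabolic counterparts \cite{E97,E03,LL}, localise with a function on spacetime and use control of the mean curvature. Our cutoff is instead a function of the unit normal which is constant along geodesics. Its derivatives along the flow are smaller by a factor $v$ than those of an ordinary cutoff. This gain suffices to localise Gerhardt's test function \cite{Ger}, which is also used in \cite{K}. That light rays are the obstruction to gradient bounds goes back to Bartnik and Simon \cite{BS}.

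We construct the solution as a limit of flows on closed manifolds. For the convergence, an energy estimate replaces the static barriers of \cite{K}, which are not available when $n=2$.

Section \ref{sec:prelim} collects the basic formulas. Section \ref{sec:cutoff} constructs the cutoff, and Section \ref{sec:derivative} proves Theorem \ref{thm:gradient}. Section \ref{sec:approx} prepares the closed problems, and Section \ref{sec:energy} contains the integral estimates. The remaining results are proved in Section \ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Let $(N,h)$ be a smooth spacetime of dimension $n+1$, with $h=\langle\cdot,\cdot\rangle$ and Levi-Civita connection $\on$. A \emph{Cauchy temporal function} is a smooth function $\tau$ with past-directed timelike gradient which takes all real values on each inextendible causal curve. Every globally hyperbolic spacetime has one \cite{BeSa}. As in \cite{B84}, put
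\[
\alpha=(-\langle\on\tau,\on\tau\rangle)^{-1/2},\qquad T=-\alpha\on\tau,\qquad\|X\|^2=\langle X,X\rangle+2\langle X,T\rangle^2.
\]
Ambient tensors are measured in the Riemannian norm $\|\cdot\|$.

On a spacelike hypersurface, $\nabla$, $\Delta$ and $|\cdot|$ refer to the induced metric, and $e_1,\dots,e_n$ is an orthonormal tangent frame. We write $\nu$ for the future unit normal, $AX=\on_X\nu$, $H=\operatorname{tr}A$ and $v=-\langle\nu,T\rangle\ge1$. The tangential part of $T$ is $T^\top=T-v\nu$. Hence, for tangent vectors $X$,
\begin{equation}\label{eq:norms}
|T^\top|^2=\alpha^2|\nabla\tau|^2=v^2-1,\qquad\|\nu\|\le\sqrt2\,v,\qquad\|X\|\le\sqrt2\,v|X|.
\end{equation}
The factor $v$ in the last bound comes only from the direction of $\nu$.

\begin{lemma}\label{lem:split}
Every tangent vector $X$ can be written as $X=c\nu+X'$ with $|c|\le|X|$ and $\|X'\|\le|X|$.
\end{lemma}

\begin{proof}
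Let $c=-\langle X,T\rangle/v$. Then $|c|\le|X|$ by \eqref{eq:norms}, and $X'=X-c\nu$ is orthogonal to $T$. Thus $\|X'\|^2=\langle X',X'\rangle=|X|^2-c^2$.
\end{proof}

A mean curvature flow $(\Sigma_t)_{t\in I}$ of hypersurfaces without boundary is \emph{properly embedded in $U$} if its track $\{(P,t):P\in\Sigma_t\}$ is a smooth embedded hypersurface and a closed subset of $U\times I$. Locally we parametrise it by maps $F$ with $\partial_tF=H\nu$, and we set $\cL=\frac{\dd}{\dd t}-\Delta$. Differentiating $\langle\nu,\partial_iF\rangle=0$ gives $\on_t\nu=\nabla H$. For the pulled back connection, the Codazzi equation gives $\Delta\nu=\nabla H+|A|^2\nu+\sum_j\Ric_h(\nu,e_j)e_j$. Therefore
\begin{equation}\label{eq:evol}
\cL\tau=-\sum_i\on^2\tau(e_i,e_i),\qquad\cL\nu=-|A|^2\nu-\sum_j\Ric_h(\nu,e_j)e_j.
\end{equation}

\subsection{Mean curvature flow of graphs in maximally foliated spacetimes}

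Now let $N=M\times\R$ be maximally foliated. Maximality means that the volume measure of $\sigma_\tau$ does not depend on $\tau$. Integrals and divergences on $M$ refer to this measure, and distances refer to $\sigma=\sigma_0$. Put $a=\alpha^2\sigma_\tau^{-1}$, $\dot a=\partial_\tau a$ and $\mu=3\Lambda$. By \eqref{eq:bounds},
\begin{equation}\label{eq:a}
C^{-1}\sigma^{-1}\le a\le C\sigma^{-1},\qquad-\mu a\le\dot a\le\mu a\qquad\text{for }|\tau|\le L,
\end{equation}
with $C=C(L,\Lambda)$. So causal curves parametrised by $\tau$ have bounded $\sigma$-speed in each slab, and $\tau$ is a Cauchy temporal function. Moreover, all weakly spacelike functions with $|u|\le L$ have a common Lipschitz constant. Adding a constant to $\tau$ replaces $\sigma$ by a uniformly equivalent metric with the same volume measure, and we shall do this freely.

For a function $u$ on $M$, we evaluate $\alpha,a,\dot a$ at $(x,u(x))$ and put $q=a(\dd u,\dd u)$. The graph is spacelike if $q<1$. In that case $v=(1-q)^{-1/2}$, the area density is $1/v$, and the normal speed of a moving graph is $\alpha v\,\partial_tu$. The first variation of area gives $\alpha H=\Div J-\frac v2\dot a(\dd u,\dd u)$, where $J^i=v\,a^{ij}u_j$. The flow equation is thus
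\begin{equation}\label{eq:flow}
\alpha^2v\,\partial_tu=\Div J-\frac v2\,\dot a(\dd u,\dd u).
\end{equation}
Constants are solutions. In local coordinates, \eqref{eq:flow} reads
\begin{equation}\label{eq:nondiv}
\partial_tu=g^{ij}(x,u,\dd u)\,u_{ij}+B(x,u,\dd u),
\end{equation}
where $g^{ij}$ is the inverse of the induced metric, and $g^{ij}$ and $B$ are smooth on $\{q<1\}$.

If $M$ is closed, smooth spacelike solutions $u,w$ obey the comparison principle. Indeed, at a positive spatial maximum of $u-w$ we have $\dd u=\dd w$, so $\partial_t(u-w)\le C(u-w)$ there, with $C$ uniform on compact time intervals.

Finally, $\partial_t(1-1/v)=\dd(\partial_tu)(J)+\frac v2\dot a(\dd u,\dd u)\partial_tu$. For $\chi\in C_c^\infty(M)$, integration by parts and \eqref{eq:flow} give
\begin{equation}\label{eq:area}
\frac{\dd}{\dd t}\int\chi^2\Bigl(1-\frac1v\Bigr)=-\int\chi^2\alpha^2v(\partial_tu)^2-2\int\chi\,\partial_tu\,\dd\chi(J).
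\end{equation}

\section{Construction of a cutoff function}\label{sec:cutoff}

In this section, $N,\tau,L,K,U$ and the flow are as in Theorem \ref{thm:gradient}. Causal vectors are nonzero by convention.

\begin{lemma}\label{lem:cutoff}
There is a function $\Phi$ on the set of future causal vectors, with values in $[0,1]$ and smooth up to the null vectors, such that
\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item $\Phi$ is homogeneous of degree zero, and $\Phi(\gamma')$ is constant along every future causal geodesic $\gamma$,
\item $\Phi=1$ over $K$,
\item $\Phi=0$ over $\{|\tau|\le L\}\setminus K'$ for some compact set $K'\subset U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the future causal directions with the set $\cC$ of causal vectors $\xi$ satisfying $\langle\xi,T\rangle=-1$. This is a bundle of closed balls over $N$. Let $\cC_0$ be its restriction to $\{\tau=0\}$. Following geodesics with $\tau$ as parameter defines a smooth vector field on $\cC$ which is tangent to the boundary. It is complete because $\tau$ is Cauchy. Its flow gives a diffeomorphism $(\Pi,\tau)\colon\cC\to\cC_0\times\R$, with $\Pi$ constant along geodesics.

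Let $\mathcal U\subset\cC_0$ consist of the directions whose geodesic lies in $U$ for $-L\le\tau\le L$. This set is open and contains the compact set $\Pi(\cC|_K)$. Choose $\chi\in C_c^\infty(\mathcal U)$ with $0\le\chi\le1$ and $\chi=1$ on $\Pi(\cC|_K)$. Let $\Phi$ be the homogeneous extension of $\chi\circ\Pi$, and let $K'$ be the projection to $N$ of $(\Pi,\tau)^{-1}(\supp\chi\times[-L,L])$.
\end{proof}

To differentiate functions of the normal, we use the radial gauge. Let $\Psi$ be a smooth function on the future timelike vectors, and let $P\in N$. For small $y\in T_PN$ and future timelike $\xi\in T_PN$, let $\Psi_P(y,\xi)$ be the value of $\Psi$ on the parallel transport of $\xi$ along $r\mapsto\exp_P(ry)$, $0\le r\le1$.

\begin{lemma}\label{lem:chain}
At $P\in\Sigma_t$, put $Z_i=(e_i,Ae_i)$. Then
\[
\nabla_i\bigl(\Psi(\nu)\bigr)=D\Psi_P(Z_i),\qquad
\cL\bigl(\Psi(\nu)\bigr)=D\Psi_P(0,\cL\nu)-\sum_iD^2\Psi_P(Z_i,Z_i),
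\]
where the derivatives of $\Psi_P$ are taken at $(0,\nu)$.
\end{lemma}

\begin{proof}
Near $(P,t)$, represent the position and the normal by $T_PN$-valued functions $y$ and $\xi$, so that $\Psi(\nu)=\Psi_P(y,\xi)$. Since $y$ is a normal coordinate, $\nabla_iy=e_i$ and $\cL y=\partial_tF-H\nu=0$ at $P$.

In the radial gauge, $\on=\dd+\Gamma_k\,\dd y^k$ with $y^k\Gamma_k(y)=0$. Hence $\Gamma_k=0$ and $\partial_k\Gamma_l+\partial_l\Gamma_k=0$ at the origin. It follows that $\nabla_i\xi=Ae_i$ at $P$. The only term by which $\cL\xi$ and $\cL\nu$ can differ at $P$ is $\sum_ie_i^ke_i^l(\partial_k\Gamma_l)\xi$, and it vanishes by antisymmetry. Now apply the ordinary chain rule.
\end{proof}

\begin{lemma}\label{lem:estimates}
Let $\phi=\Phi(\nu)$ and $S=v+|A|$. On $\Sigma_t\cap K'$ we have
\begin{align}
|\nabla\tau|&\le Cv,&|\cL\tau|&\le Cv^2,\label{eq:tau}\\
|\nabla v|&\le v|A|+Cv^2,&\cL v&\le-|A|^2v+Cv^2S,\label{eq:v}\\
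|\nabla\phi|&\le CS/v,&|\cL\phi|&\le CS^2/v,\label{eq:phi}
\end{align}
where $C$ does not depend on the flow.
\end{lemma}

\begin{proof}
The bounds \eqref{eq:tau} follow from \eqref{eq:norms} and \eqref{eq:evol}. Lemma \ref{lem:chain} with $\Psi(\xi)=-\langle T,\xi\rangle$ gives
\begin{align*}
\nabla_iv&=-\langle T^\top,Ae_i\rangle-\langle\on_{e_i}T,\nu\rangle,\\
\cL v&=-|A|^2v+\Ric_h(\nu,T^\top)+\sum_i\Bigl(\langle\on^2_{e_i,e_i}T,\nu\rangle+2\langle\on_{e_i}T,Ae_i\rangle\Bigr).
\end{align*}
Together with \eqref{eq:norms}, this proves \eqref{eq:v}.

For \eqref{eq:phi}, fix $P\in\Sigma_t\cap K'$, and let $\nu$ and $v$ denote the values at $P$. By homogeneity, derivatives of $\Phi_P$ at $(0,\nu)$ in a direction $(X,Y)$ equal those at $(0,\nu/v)$ in the direction $(X,Y/v)$. From now on we take them at $(0,\nu/v)$. As $\nu/v$ lies in the compact set $\cC|_{K'}$,
\begin{equation}\label{eq:C2}
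\|D\Phi_P\|+\|D^2\Phi_P\|\le C.
\end{equation}
By Lemma \ref{lem:cutoff}(i), $\Phi_P(r\nu,r'\nu)$ is independent of $r$ near $0$ and of $r'>0$. Consequently,
\begin{equation}\label{eq:plane}
D\Phi_P(Y)=0,\qquad D^2\Phi_P(Y,Y)=0\qquad\text{for all }Y\in\R\nu\times\R\nu.
\end{equation}
Applying Lemma \ref{lem:split} to $e_i$ and to $Ae_i$, we write
\[
(e_i,Ae_i/v)=Y_i+Y_i',\qquad Y_i\in\R\nu\times\R\nu,\qquad\|Y_i\|\le CS,\qquad\|Y_i'\|\le S/v.
\]
Then $|\nabla_i\phi|=|D\Phi_P(Y_i')|\le CS/v$. By \eqref{eq:plane}, the second order terms in $\cL\phi$ are bounded by
\[
\sum_i\bigl|2D^2\Phi_P(Y_i,Y_i')+D^2\Phi_P(Y_i',Y_i')\bigr|\le CS^2/v.
\]
It remains to estimate $D\Phi_P(0,\cL\nu/v)$. The term $|A|^2\nu$ in \eqref{eq:evol} contributes nothing, by \eqref{eq:plane}. The Ricci term is a tangent vector of length at most $Cv^2$. By Lemma \ref{lem:split} and \eqref{eq:plane}, it contributes at most $Cv^2/v\le CS^2/v$.
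\end{proof}

\section{Derivative estimates}\label{sec:derivative}

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
We prove the estimate here; optimality is shown in Example \ref{ex:sharp}. By starting at a time $t_0>0$ and letting $t_0\to0$ afterwards, we may assume that the flow is smooth and properly embedded for $t\in[0,t^*]$. Consider
\[
G=\theta(t)\,\phi\,v\,e^{f(\tau)},\qquad\theta(t)=\sqrt{\frac t{1+t}},\qquad f(\tau)=e^{\lambda(\tau+L)}.
\]
The numbers $\lambda\ge1$ and $\eps\in(0,\frac12]$ will be chosen below, and the constants $C$ and $C_1$ do not depend on them. Note that $f'\ge1$ and $f''=\lambda f'$ on the slab.

The function $G$ vanishes at $t=0$ and outside a compact part of the track. Unless it vanishes identically, it attains a positive maximum at some $t>0$ and some point of $K'$. We claim that $\theta\phi v\le1/\eps$ there.

Suppose not. Then $\theta v$, $\phi v$ and $v$ all exceed $1/\eps$. Hence $\theta'/\theta\le\theta^{-2}\le v^2$, and \eqref{eq:phi} gives
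\[
|\nabla\log\phi|\le C\eps S,\qquad\cL\log\phi=\frac{\cL\phi}\phi+|\nabla\log\phi|^2\le C\eps S^2.
\]
At the maximum, $\cL\log G\ge0$. By \eqref{eq:tau} and \eqref{eq:v}, this implies
\begin{equation}\label{eq:max}
f''|\nabla\tau|^2+|A|^2\le|\nabla\log v|^2+C\bigl(vS+f'v^2+\eps S^2\bigr).
\end{equation}
We use this inequality twice.

First, $\nabla G=0$ gives $|\nabla\log v|\le Cf'v+C\eps S$. Dropping the first term in \eqref{eq:max}, we find
\[
S^2\le2v^2+2|A|^2\le C\bigl((f')^2v^2+vS+\eps S^2\bigr).
\]
So there is $\eps_0\in(0,\frac12]$, independent of $\lambda$, such that for $\eps\le\eps_0$,
\begin{equation}\label{eq:S}
S\le Cf'v.
\end{equation}

Second, \eqref{eq:v} gives $|\nabla\log v|^2\le|A|^2+CvS$. With this bound, $|A|^2$ cancels in \eqref{eq:max}, and \eqref{eq:S} yields
\[
f''|\nabla\tau|^2\le Cf'v^2(1+\eps f').
\]
Since $v\ge2$, we have $|\nabla\tau|^2\ge v^2/C$ by \eqref{eq:norms}. Therefore $\lambda\le C_1(1+\eps f')$. Choose $\lambda=2C_1+1$, and then $\eps\le\eps_0$ with $\eps f'(L)\le1$. This is a contradiction, which proves the claim.

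It follows that $G\le\eps^{-1}e^{f(L)}$ everywhere. As $\phi=1$ on $\Sigma_t\cap K$ and $1/\theta\le1+t^{-1/2}$, the estimate follows.
\end{proof}

\begin{corollary}\label{cor:estimates}
Let $N=M\times\R$ be maximally foliated, let $K_0\subset M$ be compact, and let $L>0$. There is a ball $\Omega\supset K_0$ such that every smooth spacelike solution of \eqref{eq:flow} on $\Omega\times(0,t^*]$ with $|u|\le L$ satisfies $v\le C(1+t^{-1/2})$ on $K_0$. For $t_0>0$, each derivative of $u$ is bounded on $K_0\times[t_0,t^*]$. All these bounds are independent of $u$ and $t^*$. If the geometry is bounded and $u$ is defined on all of $M$, they hold with $M$ in place of $K_0$.
\end{corollary}

\begin{proof}
Let $K_1$ be the closed $1$-neighbourhood of $K_0$. By \eqref{eq:a}, Theorem \ref{thm:gradient} applies to $K=K_1\times[-L,L]$ and $U=\Omega\times\R$ if $\Omega$ is large. On $K_1\times[t_0/2,t^*]$, equation \eqref{eq:nondiv} is then uniformly parabolic, and its coefficients are evaluated in a fixed compact subset of $\{q<1\}$. For such equations, bounds on $u$ and $\dd u$ imply an interior H\"older bound on $\dd u$ \cite[Chapter XII]{Lie}. Interior Schauder estimates then bound all derivatives.

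The constant in Theorem \ref{thm:gradient} depends only on $n$, $L$, the constant in \eqref{eq:C2}, and bounds over $K'$ for $\alpha^{\pm1}$, $\on^2\tau$, $\on T$, $\on^2T$ and $\Ric_h$. If the geometry is bounded, the latter bounds hold on the whole slab. Given $x_0\in M$, take for $\chi$ in Lemma \ref{lem:cutoff} the pullback of a compactly supported function on $M$ which equals $1$ on a ball of fixed large radius about $x_0$ and whose $C^2$ norm is bounded independently of $x_0$. The vector field defining $\Pi$ has bounded derivatives over the slab. By Gronwall's inequality, the first two derivatives of $\Pi$ are bounded there as well. Thus \eqref{eq:C2} is uniform in $x_0$. So are the higher estimates, when applied in normal coordinates on balls of a fixed radius.
\end{proof}

\section{Approximation of initial data}\label{sec:approx}

Let $N=M\times\R$ be maximally foliated, with $M$ noncompact.

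\begin{lemma}\label{lem:data}
Let $u_0$ be weakly spacelike, with values in a compact interval $I$ containing $0$. There are spacelike functions $u_{0,k}\in C_c^\infty(M)$ with values in $I$ such that $|u_{0,k}|\le|u_0|+1/k$ and $u_{0,k}\to u_0$ locally uniformly.
\end{lemma}

\begin{proof}
Let $I\subset[-L,L]$, fix $o\in M$, and put $\zeta=(L-\delta\dist(\cdot,B_k(o)))_+$. For small $\delta>0$, both $\zeta$ and $-\zeta$ are weakly spacelike by \eqref{eq:a}. Hence so is
\[
w=\max\{-\zeta,\min\{u_0,\zeta\}\}.
\]
This function has compact support, lies between $0$ and $u_0$, and equals $u_0$ on $B_k(o)$. For small $\eps>0$, the function $\tilde w=w-\eps\sinh(\mu w)$ lies between $0$ and $w$ and is within $1/k$ of $w$. By \eqref{eq:a}, almost everywhere
\[
a(x,\tilde w)(\dd\tilde w,\dd\tilde w)\le e^{\eps\mu|\sinh(\mu w)|}\bigl(1-\eps\mu\cosh(\mu w)\bigr)^2\le e^{-\eps\mu}<1.
\]
Let $u_{0,k}=\sum_i\chi_i\tilde w_i$, where $(\chi_i)$ is a locally finite partition of unity with compact supports in charts, and $\tilde w_i$ is a mollification of $\tilde w$ in the $i$th chart with a nonnegative kernel. Then $u_{0,k}$ has values in $I$, and
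\[
\dd u_{0,k}=\sum_i\chi_i\,\dd\tilde w_i+\sum_i(\tilde w_i-\tilde w)\,\dd\chi_i.
\]
The form $a(x,z)(p,p)$ is continuous in $(x,z)$ and convex in $p$. Hence, for sufficiently small mollification radii, $u_{0,k}$ is spacelike, has compact support, and is within $1/k$ of $\tilde w$.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $\Omega\subset M$ be open and relatively compact. There are a closed manifold $\widehat M\supset\Omega$ and a maximally foliated metric on $\widehat M\times\R$ which equals $h$ on $\Omega\times\R$ and satisfies \eqref{eq:bounds} with $2\Lambda$ in place of $\Lambda$.
\end{lemma}

\begin{proof}
Let $\widehat M$ be the double of a compact connected smooth domain whose interior contains $\overline\Omega$. Let $\chi$ be a cutoff function supported in this interior, with $\chi=1$ on $\Omega$. For any Riemannian metric $\bar\gamma$ on $\widehat M$, put
\[
\hat\alpha=\alpha^\chi,\qquad\gamma_\tau=\chi\sigma_\tau+(1-\chi)\bar\gamma,\qquad\hat\sigma_\tau=\Bigl(\frac{\det\gamma_0}{\det\gamma_\tau}\Bigr)^{1/n}\gamma_\tau.
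\]
The volume measure of $\hat\sigma_\tau$ does not depend on $\tau$, so the slices are maximal. On $\Omega$ we have $\hat\alpha=\alpha$ and $\hat\sigma_\tau=\sigma_\tau$. Finally, $-\Lambda\gamma_\tau\le\partial_\tau\gamma_\tau\le\Lambda\gamma_\tau$, and hence $|\partial_\tau\log\det\gamma_\tau|\le n\Lambda$. This gives the stated bounds.
\end{proof}

\section{Energy estimates}\label{sec:energy}

Let $u$ be a solution in a maximally foliated spacetime, with $|u|\le L$. Constants in this section depend only on $L$ and $\Lambda$ unless stated otherwise. We write $u(t)=u(\cdot,t)$ and define
\[
\cD(t)=\int vq,\qquad\cH(t)=\int\alpha^2v(\partial_tu)^2,\qquad\cE(t)=\int_t^\infty(\cD+\cH).
\]
The \emph{energy} of $u$ is $E(u)=\sup_{t\ge0}\|u(t)\|_{L^2}^2+\cE(0)\in[0,\infty]$. Since $vq=v-1/v$, we have
\begin{equation}\label{eq:elementary}
\frac{(v-1)^2}v\le v-1\le vq.
\end{equation}
By \eqref{eq:a}, \eqref{eq:elementary} and the Cauchy--Schwarz inequality,
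\begin{equation}\label{eq:CS}
\|\dd u\|_{L^2}^2\le C\cD,\qquad\|\partial_tu\|_{L^2}^2\le C\cH,\qquad\int\alpha^2(v-1)|\partial_tu|\le C\sqrt{\cD\cH}.
\end{equation}
None of these inequalities needs an upper bound for $v$.

\begin{lemma}\label{lem:energy}
If $M$ is closed and $u$ is smooth and spacelike up to $t=0$, then $E(u)\le C\|u(0)\|_{H^1}^2$.
\end{lemma}

\begin{proof}
Let $\cA=\int(1-1/v)$. Then $0\le\cA\le\int q\le C\|\dd u\|_{L^2}^2$, and $\cA'=-\cH$ by \eqref{eq:area}. Multiply \eqref{eq:flow} by $\sinh(\mu u)$ and integrate. Using \eqref{eq:a} and $\mu\ge2$, we get
\[
\int\alpha^2v\,\partial_tu\,\sinh(\mu u)\le-\int vq\Bigl(\mu\cosh(\mu u)-\frac\mu2|\sinh(\mu u)|\Bigr)\le-\cD.
\]
The function $W(x,z)=\int_0^z\alpha^2(x,r)\sinh(\mu r)\,\dd r$ is comparable to $z^2$ for $|z|\le L$. By \eqref{eq:CS},
\[
\frac{\dd}{\dd t}\int W(x,u)\le-\cD+C\sqrt{\cD\cH}\le-\frac12\cD+C_0\cH.
\]
Thus the nonnegative quantity $\int W(x,u)+(C_0+1)\cA$ has derivative at most $-\frac12\cD-\cH$. Integrating in time proves the lemma.
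\end{proof}

In the next proposition, $b(x,z)=\int_0^z\alpha^2(x,r)\,\dd r$. For $|z|\le L$ we have $|b(x,z)|\le C|z|$ and $z\,b(x,z)\ge z^2/C$. The idea of testing the equation with a later value of the solution comes from Bruck's theorem on gradient flows of even convex functionals \cite{Bru}.

\begin{proposition}\label{prop:finite}
Let $u$ be a bounded solution with $E(u)<\infty$. Then $u(t)$ converges locally uniformly to a constant $c$.
\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item If $\vol M<\infty$, then $\bigl|\int b(x,c)-\int b(x,u(0))\bigr|\le CE(u)$.
\item If $\vol M=\infty$, then $c=0$ and $\|u(t)\|_{L^2}\to0$. Moreover, $\{u(t):t\ge0\}$ is relatively compact in $L^2$.
\item If $M$ is noncompact and noncollapsed, then $u(x,t)\to0$ as $t\to\infty$ uniformly in $x$, and as $x\to\infty$ uniformly in $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write \eqref{eq:flow} as
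\[
\alpha^2\partial_tu=\Div J+R,\qquad R=\alpha^2(1-v)\partial_tu-\frac v2\dot a(\dd u,\dd u).
\]
By \eqref{eq:a} and \eqref{eq:CS}, $\int|R|\le C(\cD+\cH)$. By \eqref{eq:elementary}, $v\sqrt q\le\sqrt q+vq$, and so
\[
|J|_\sigma\le C(|\dd u|_\sigma+vq).
\]
Let $0<t_1<t_2$. Let $\eta$ be a smooth function on $M\times[t_1,t_2]$ such that $\eta$ and its spatial differential $\dd\eta$ lie in $L^2\cap L^\infty$. Then $|J|_\sigma|\eta|$ is integrable. Test the equation with $\chi_r\eta$, where $\chi_r=\min\{1,(2-\dist(\cdot,o)/r)_+\}$ for a fixed $o\in M$. The term containing $\dd\chi_r$ is $O(1/r)$. Letting $r\to\infty$, we obtain
\begin{equation}\label{eq:test}
\Bigl|\int_{t_1}^{t_2}\!\!\int\alpha^2\,\partial_tu\;\eta\Bigr|\le C\cE(t_1)+C\int_{t_1}^{t_2}\|\dd\eta\|_{L^2}^2\,\dd t.
\end{equation}
Here $C$ also depends on the supremum norms of $\eta$ and $\dd\eta$. In each application below, these are controlled by $L$ and $\Lambda$. From \eqref{eq:CS} we also have
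\begin{equation}\label{eq:holder}
\|u(t_2)-u(t_1)\|_{L^2}^2\le C(t_2-t_1)\,\cE(t_1)\qquad\text{for }0\le t_1<t_2.
\end{equation}

The functions $u(t)$ are uniformly bounded and uniformly Lipschitz. So every sequence $t_j\to\infty$ has a subsequence along which $u(t_j)$ converges locally uniformly. Since $\cE(t_j)\to0$, there are $t_j'\in[t_j,t_j+1]$ with $\cD(t_j')\to0$. By \eqref{eq:holder}, $u(t_j')$ has the same limit, which is therefore a constant $c$.

(i) Taking $\eta=1$ in \eqref{eq:test} shows that $\int b(x,u(t))$ has a limit which is within $C\cE(0)$ of its initial value. By dominated convergence, this limit is $\int b(x,c)$. As $b$ is strictly increasing in $z$, the constant $c$ does not depend on the sequence.

(ii) By Fatou's lemma, $c\in L^2$, so $c=0$. Thus $u(t)\to0$ locally uniformly, and hence weakly in $L^2$. Since $\cD$ is integrable, there are $t_j\to\infty$ with $t_j\cD(t_j)\to0$. Fix $t>0$ and apply \eqref{eq:test} on $[t,t_j]$ to the time-independent function $\eta=u(t_j)$. This gives
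\[
C^{-1}\|u(t_j)\|_{L^2}^2\le\int b(x,u(t_j))\,u(t_j)\le\int b(x,u(t))\,u(t_j)+C\cE(t)+Ct_j\cD(t_j).
\]
The integral on the right tends to zero by weak convergence. Letting $j\to\infty$ and then $t\to\infty$, we find $\|u(t_j)\|_{L^2}\to0$.

Next take $\eta=u$ in \eqref{eq:test}. Since $\int_0^z\alpha^2(x,r)\,r\,\dd r$ is comparable to $z^2$, we get
\[
\|u(t)\|_{L^2}^2\le C\|u(t_j)\|_{L^2}^2+C\cE(t_j)\qquad\text{for all }t\ge t_j.
\]
Hence $u(t)\to0$ in $L^2$. The curve $t\mapsto u(t)\in L^2$ is continuous by \eqref{eq:holder}, so its image is relatively compact.

(iii) The manifold contains infinitely many disjoint unit balls, so (ii) applies. Let $\ell$ be a common Lipschitz constant of the functions $u(t)$. If $|u(x,t)|\ge\delta>0$, then
\[
\int_{B_{\delta/(2\ell)}(x)}u(t)^2\ge\frac{\delta^2}4\inf_{y\in M}\vol B_{\delta/(2\ell)}(y)>0.
\]
Convergence in $L^2$ excludes this for large $t$. Relative compactness in $L^2$ excludes it for $x$ outside a compact set independent of $t$.
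\end{proof}

\section{Long-time existence and convergence}\label{sec:final}

Let $N=M\times\R$ be maximally foliated, with $M$ noncompact. Together with Lemma \ref{lem:data}, the next result gives a solution for every bounded weakly spacelike initial value.

\begin{proposition}\label{prop:existence}
Let $(\Omega_k)$ be an exhaustion of $M$ by relatively compact open sets, and let $M_k\times\R$ have the properties in Lemma \ref{lem:closed} for $\Omega=\Omega_k$. Let $u_{0,k}\in C_c^\infty(\Omega_k)$ be spacelike and uniformly bounded, with $u_{0,k}\to u_0$ locally uniformly. Then the solution $u_k$ on $M_k$ with initial value $u_{0,k}$, extended by zero, exists for all times. A subsequence converges in $C^\infty_{\mathrm{loc}}(M\times(0,\infty))$ to a bounded solution $u$ with initial value $u_0$, and
\[
E(u)\le C\sup_k\|u_{0,k}\|_{H^1}^2.
\]
\end{proposition}

\begin{proof}
Equation \eqref{eq:nondiv} is parabolic, so $u_k$ exists for a short time. By comparison with constants, $\min u_{0,k}\le u_k\le\max u_{0,k}$. Corollary \ref{cor:estimates} on the closed manifold $M_k$ shows that $u_k$ would have a smooth spacelike limit at a finite maximal time. Hence $u_k$ exists for all times.

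Any given ball in $M$ lies in $\Omega_k$ for large $k$, and there $u_k$ solves the equation for the metric $h$. Corollary \ref{cor:estimates} on $M$ therefore gives local estimates independent of $k$. A subsequence converges to a smooth spacelike solution of \eqref{eq:flow} on $M\times(0,\infty)$.

To check the initial value, let $\chi\in C_c^\infty(M)$. By \eqref{eq:area} and Young's inequality, for large $k$,
\[
\int_0^1\!\!\int\chi^2(\partial_tu_k)^2\le C\int\chi^2+C\int_0^1\!\!\int v_k|\dd\chi|_\sigma^2\le C(\chi),
\]
because $v_k\le C(\chi)(1+t^{-1/2})$ on $\supp\chi$. Thus $\|\chi(u(t)-u_0)\|_{L^2}^2\le C(\chi)\,t$ for $t\le1$. With the common Lipschitz bound, this gives $u(t)\to u_0$ locally uniformly as $t\to0$. The energy bound follows from Lemma \ref{lem:energy}, whose constant is independent of $k$, and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:foliated}]
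A product is maximally foliated, so it suffices to prove Theorem \ref{thm:foliated}. We may assume $s=0$. Take $u_{0,k}$ from Lemma \ref{lem:data} with $I=[\inf u_0,\sup u_0]$, and choose an exhaustion with $\supp u_{0,k}\subset\Omega_k$. Proposition \ref{prop:existence} gives a solution $u=\lim u_k$ with values in $I$. By Corollary \ref{cor:estimates}, locally uniform convergence of $u(t)$ implies convergence in $C^\infty_{\mathrm{loc}}$.

\emph{Infinite volume.} Let $0<\eps<1$. Since $M$ is complete and $u_0\to0$ at infinity, there is $\eta\in C_c^\infty(M)$ with $0\le\eta\le\sup|u_0|$ and $|u_0|\le\eta+\eps/2$ whose gradient is so small that $\pm(\eta+\eps)$ are spacelike. Let $w_k^\pm$ be the solutions on $M_k$ with these initial values. For large $k$ we have $|u_{0,k}|\le\eta+\eps$, and hence $w_k^-\le u_k\le w_k^+$.

Apply Proposition \ref{prop:existence} after shifting $\tau$ by $\mp\eps$. Along a further subsequence we obtain solutions $w^\pm$ on $M$ with
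\begin{equation}\label{eq:sandwich}
w^-\le u\le w^+,
\end{equation}
such that $w^\pm\mp\eps$ have finite energy in the shifted spacetimes. By Proposition \ref{prop:finite}(ii), $w^\pm(t)\to\pm\eps$ locally uniformly. As $\eps$ is arbitrary, $u(t)\to0$ locally uniformly. If $M$ is noncollapsed, then \eqref{eq:sandwich} and Proposition \ref{prop:finite}(iii) give assertion (ii) in the same way.

\emph{Bounded geometry.} In this case $M$ is noncollapsed, so $u(t)\to0$ uniformly. Corollary \ref{cor:estimates} gives the bound for $v$, and it bounds $u(t)$ in every $C^l(M)$, uniformly for $t\ge1$. Interpolation proves (iii).

\emph{Finite volume.} The functions $u_{0,k}$ are uniformly bounded and uniformly Lipschitz, hence bounded in $H^1$. So $E(u)<\infty$, and $u(t)$ converges to a constant $c$ by Proposition \ref{prop:finite}.

Suppose that $u_0\ge0$ and $u_0\not\equiv0$. Choose $\eta\in C_c^\infty(\{u_0>0\})$ with $\eta\ge0$ and $\eta\not\equiv0$. For small $\eps>0$, the function $\eps\eta$ is spacelike, and $\eps\eta\le u_{0,k}$ for large $k$. As above, we obtain a solution $w\le u$ with initial value $\eps\eta$ and $E(w)\le C\eps^2$. By Proposition \ref{prop:finite}(i), its limit $c_\eps$ satisfies
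\[
\int b(x,c_\eps)\ge\int b(x,\eps\eta)-C\eps^2\ge C^{-1}\eps-C\eps^2,
\]
with $C$ independent of $\eps$. For small $\eps$, this gives $c\ge c_\eps>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
Assume $s=0$. In Proposition \ref{prop:existence}, use Riemannian products $M_k\times Q_k$ of closed manifolds which contain large parts of $M$ and $Q$ isometrically. If $Q$ is closed, take $Q_k=Q$. The function $\eta$ in the proof of \eqref{eq:sandwich} can be chosen to depend only on $x\in M$, and the solutions $w_k^\pm$ on $M_k$ are also solutions on $M_k\times Q_k$. Hence $w^-(x,t)\le u(x,y,t)\le w^+(x,t)$, and $u(t)\to0$ uniformly. The statement on derivatives follows from Corollary \ref{cor:estimates} and interpolation.
\end{proof}

\subsection{Uniqueness and sharpness in the product case}

In a product, the equation is $\partial_tu=g^{ij}(x,\dd u)\nabla^\sigma_i\nabla^\sigma_ju$. Its coefficients do not depend on the value of $u$. The maximum principle therefore compares two spacelike sub- and supersolutions without any uniform bound on their tilt.

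\begin{proposition}\label{prop:unique}
In Theorem \ref{thm:main}, suppose that $M$ has a smooth proper function $\rho\ge0$ with bounded gradient and bounded Hessian. Then there is only one bounded solution with initial value $u_0$.
\end{proposition}

On an asymptotically flat end, one can take for $\rho$ the coordinate radius. On a hyperbolic cusp, one can take the distance from a horospherical cross-section.

\begin{proof}
Let $s=0$, and let $u$ be a solution with $|u|\le L$. Let $\chi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Given $\eps>0$, the function
\[
w=\eps(1+t)+L\chi(\rho/r)+\delta\rho
\]
is a spacelike strict supersolution with $w(0)\ge|u_0|$, provided that $r$ is large and $\delta>0$ is small. It tends to infinity with $x$, so $|u|\le w$. Letting $\delta\to0$, and recalling that $\eps$ is arbitrary, we see that $u(x,t)\to0$ as $x\to\infty$, uniformly on bounded time intervals.

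Let $\tilde u$ be a second bounded solution. If $u-\tilde u-\eps t$ were positive somewhere on $M\times[0,t^*]$, it would attain a positive maximum at a positive time. There $\dd u=\dd\tilde u$, and so $\eps\le\partial_t(u-\tilde u)\le0$, which is absurd. Hence $u\le\tilde u$, and equality follows by symmetry.
\end{proof}

\begin{example}[Infinite volume does not give uniform convergence]\label{ex:cusp}
Let $M=\R\times S^1$ and $\sigma=\dd r^2+f(r)^2\dd\vartheta^2$, where $f>0$ is smooth, $f=1$ for $r\le0$, and $f=e^{-r^2/2}$ for $r\ge1$. This surface is complete and has infinite volume. For functions of $(r,t)$, equation \eqref{eq:product} reads
\[
\partial_tu=\frac{u_{rr}}{1-u_r^2}-ru_r\qquad\text{on }\{r>1\}.
\]
Choose $u_0\in C_c^\infty((1,\infty))$ with $u_0\ge0$, $\max u_0=1$ and $|u_0'|,|u_0''|\le\frac12$. Put
\[
w(r,t)=u_0(re^{-t})-\tfrac12\bigl(1-e^{-2t}\bigr).
\]
Then $\partial_tw+rw_r=-e^{-2t}<-\frac23e^{-2t}\le w_{rr}/(1-w_r^2)$. Near $\{r\le1\}$, the function $w$ is constant in space and decreasing in time. So $w$ is a strict subsolution on $M$. On bounded time intervals it is nonpositive outside a compact set. The solution $u\ge0$ of Theorem \ref{thm:main} therefore satisfies $u\ge w$. Thus $\sup u(t)\ge\frac12$ for all $t$, although $u(t)\to0$ in $C^\infty_{\mathrm{loc}}$.
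\end{example}

\begin{example}[The exponent $1/2$ is optimal]\label{ex:sharp}
Let $u$ be the solution on Euclidean $\R^n$ with $u_0=\min\{|x|,1\}$, and let $e$ be a unit vector. Comparison with expanding hyperboloids gives
\[
1-\sqrt{|x-e|^2+2nt}\le u(x,t)\le\sqrt{|x|^2+2nt}.
\]
Since $\sqrt{1/9+2nt}\le\frac13+3nt$, we get $u(\frac23e,t)-u(\frac13e,t)\ge\frac13-6nt$. So $|\dd u|\ge1-18nt$ at some point between $\frac13e$ and $\frac23e$. At that point, $v\ge(36nt)^{-1/2}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{B84} R.~Bartnik, \emph{Existence of maximal surfaces in asymptotically flat spacetimes}, Comm. Math. Phys. \textbf{94} (1984), 155--175.

\bibitem{B88} R.~Bartnik, \emph{Regularity of variational maximal surfaces}, Acta Math. \textbf{161} (1988), 145--181.

\bibitem{BCO} R.~Bartnik, P.~T.~Chru\'sciel and N.~\'O~Murchadha, \emph{On maximal surfaces in asymptotically flat space-times}, Comm. Math. Phys. \textbf{130} (1990), 95--109.

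\bibitem{BS} R.~Bartnik and L.~Simon, \emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature}, Comm. Math. Phys. \textbf{87} (1982), 131--152.

\bibitem{BeSa} A.~N.~Bernal and M.~S\'anchez, \emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Comm. Math. Phys. \textbf{257} (2005), 43--50.

\bibitem{Bru} R.~E.~Bruck, \emph{Asymptotic convergence of nonlinear contraction semigroups in Hilbert space}, J. Funct. Anal. \textbf{18} (1975), 15--26.

\bibitem{E93} K.~Ecker, \emph{On mean curvature flow of spacelike hypersurfaces in asymptotically flat spacetimes}, J. Austral. Math. Soc. Ser. A \textbf{55} (1993), 41--59.

\bibitem{E97} K.~Ecker, \emph{Interior estimates and longtime solutions for mean curvature flow of noncompact spacelike hypersurfaces in Minkowski space}, J. Differential Geom. \textbf{46} (1997), 481--498.

\bibitem{E03} K.~Ecker, \emph{Mean curvature flow of spacelike hypersurfaces near null initial data}, Comm. Anal. Geom. \textbf{11} (2003), 181--205.

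\bibitem{EH} K.~Ecker and G.~Huisken, \emph{Parabolic methods for the construction of spacelike slices of prescribed mean curvature in cosmological spacetimes}, Comm. Math. Phys. \textbf{135} (1991), 595--613.

\bibitem{GV} G.~Gentile and B.~Vertman, \emph{Prescribed mean curvature flow of non-compact space-like Cauchy hypersurfaces}, arXiv:2202.02424.

\bibitem{Ger} C.~Gerhardt, \emph{Hypersurfaces of prescribed mean curvature in Lorentzian manifolds}, Math. Z. \textbf{235} (2000), 83--97.

\bibitem{K} K.~Kr\"oncke, O.~L.~Petersen, F.~Lubbe, T.~Marxen, W.~Maurer, W.~Meiser, O.~C.~Schn\"urer, \'A.~Szab\'o and B.~Vertman, \emph{Mean curvature flow in asymptotically flat product spacetimes}, J. Geom. Anal. \textbf{31} (2021); arXiv:1903.03502.

\bibitem{LL} B.~Lambert and J.~D.~Lotay, \emph{Spacelike mean curvature flow}, J. Geom. Anal. \textbf{31} (2021); arXiv:1808.01994.

\bibitem{Lie} G.~M.~Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

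\bibitem{Tam} L.-F.~Tam, \emph{Prescribed mean curvature flow for noncompact hypersurfaces in Lorentz manifolds}, arXiv:2406.04667.

\end{thebibliography}

\end{document}
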